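# Sharp $L^p$ exceptional set estimates for radial projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu$ be a compactly supported measure on $\mathbb R^d$ with finite $s$-energy, where $d-1<s<d$. We prove that the radial projections of $\mu$ lie in $L^p$, outside a set of centres of dimension at most $2(d-1)-s$, for every $p<2/(d+1-s)$. This range of $p$ is optimal. For $2/(d+1-s)\le p\le 2(d-1)/(2(d-1)-s)$ the exceptional set has dimension at most $2d-s-2/p$, and for larger $p$ it can have dimension $d$. For every $p$ these bounds are attained by distributions of finite energy. They are attained by positive measures outside one explicit interval of $p$, which is sometimes empty.

## 1. Introduction

Throughout,
$$d\ge2,\qquad n=d-1,\qquad n<s<d,\qquad \alpha=s-n\in(0,1).$$
Let $\mathcal E_s$ be the space of compactly supported distributions on $\mathbb R^d$ with
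$$\|\mu\|^2:=\int|\hat\mu(\xi)|^2(1+|\xi|^2)^{(s-d)/2}\,d\xi<\infty .$$
A compactly supported positive measure belongs to $\mathcal E_s$ exactly when its energy $I_s(\mu)=\iint|x-y|^{-s}\,d\mu\, d\mu$ is finite, and then $\|\mu\|^2\lesssim I_s(\mu)$.

Let $\pi_x(y)=(y-x)/|y-x|$. For $x\notin\operatorname{spt}\mu$, define the push-forward by $\langle\pi_x\mu,\Psi\rangle=\langle\mu,\Psi\circ\pi_x\rangle$. We study the Hausdorff dimension of
$$S_p(\mu)=\{x\notin\operatorname{spt}\mu:\ \pi_x\mu\notin L^p(S^n)\}.$$

### Previous results

For positive $\mu\in\mathcal E_s$, the best bounds known to us are the following.

* Peres and Schlag [PS, Theorem 7.3] give $\dim S_2(\mu)\le 2d-1-s$. Combined with Sobolev embedding, their theorem gives $\dim S_p(\mu)\le 2d-1-s+n(1-2/p)$ for $p\geq2$.
* Orponen [O2] proved $\dim S_p(\mu)\le 2n-s+\delta(p)$, where $\delta(p)\to0$ as $p\searrow1$. The number $2n-s$ is optimal [O1]. He left open whether it is necessary to take $p<2$.
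* Liu [L, Theorem 1.2] improved this to $\dim S_p(\mu)\le 2n-s$ for all
$$p<\frac{2n}{3n-s}=\frac{2}{2-\alpha/n}.$$
He left the sharpness of his estimates open.

### New results

Put
$$p_0=\frac{2}{d+1-s}=\frac2{2-\alpha},\qquad p_1=\frac{2n}{2n-s},$$
so that $1<p_0<2<p_1$, and define
$$D(p)=\begin{cases}2n-s,&1\le p<p_0,\\ 2d-s-2/p,&p_0\le p\le p_1,\\ d,&p_1<p\le\infty.\end{cases}$$

**Theorem A.** Let $1\le p\le\infty$.

1. Every $\mu\in\mathcal E_s$ satisfies $\dim S_p(\mu)\le D(p)$.
2. Equality holds for some $\mu\in\mathcal E_s$.
3. Unless $1/(d-s)<p<p_1$, equality holds for some positive measure $\mu\in\mathcal E_s$.

For $d\ge3$, part 1 improves the bounds above for all $p\ne2$ with $2n/(3n-s)\le p\le p_1$. For $d=2$, it improves them for $p_0\le p<2$. The sharpness statements have the following consequences.

* Since $p_0<1/(d-s)$, Orponen's theorem holds with $\delta(p)=0$ **if and only if** $p<p_0$. At $p_0$ the largest possible dimension jumps from $2n-s$ to $n$. In particular the reduction to $p<2$ is necessary, in every dimension and for every $s$.
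* Liu's exponent is optimal for finite-energy measures when $d=2$, and only then.
* The Peres–Schlag bound for $\dim S_2(\mu)$ is sharp for positive measures when $s\ge d-\frac12$.
* If $d\ge3$ and $\alpha\ge n/(2n-1)$, the interval in part 3 is empty, so the problem for positive measures is solved for every $p$.

When $1/(d-s)<p<p_1$, we do not determine the optimal bound for *positive* measures. We show that it lies between $n+(s-n\alpha)/(sp'-n)$ and $D(p)$, where $p'$ is the conjugate exponent. These two numbers agree at both ends of the interval.

The upper bound comes from the following inequality. We call a positive measure $\nu$ *$t$-Frostman* if $\nu(B(x,r))\le r^t$ for all $x$ and $r$.

**Theorem B.** Let $1<p\le p_1$ and $D(p)<t\le d$. Put $q=p$ if $p<2$, and $q=1$ if $p\geq 2$. Let $K_1,K_2\subset\mathbb R^d$ be disjoint compact sets. If $\mu\in\mathcal E_s$ is supported in $K_1$ and $\nu$ is a $t$-Frostman measure on $K_2$, then
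$$\Big(\int\|\pi_x\mu\|_{L^p(S^n)}^q\,d\nu(x)\Big)^{1/q}\le C(d,s,t,p,K_1,K_2)\,\|\mu\|.$$

The proof also improves the known range when both measures are Frostman.

**Corollary C.** Let $2n-s<t<n$. Let $\mu$ be $s$-Frostman and $\nu$ be $t$-Frostman, with disjoint compact supports. Then $\int\|\pi_x\mu\|_p^p\,d\nu(x)<\infty$ whenever
$$1<p<\frac{2}{2-(n-t)}\Big(1+\frac{s+t-2n}{2(d-s)}\Big).$$

Liu [L, Corollary 1.3] proved this with first factor $2/(2-(n-t)/n)$, which is smaller when $d\ge3$. We do not claim that Corollary C is sharp.

### Method and credits

The proofs in [O2, L] work in the space of lines. For $d\ge3$ the X-ray transform is overdetermined, and this causes a loss. We instead reconstruct $\pi_x\mu$ from the integrals of $\mu$ over *hyperplanes* through $x$, as is classical in cone-beam tomography [NW]. We then sort these hyperplanes by a weight that measures how much of $\nu$ they carry, and show that the heavy ones form a set of small one-dimensional content. For $t<n$ the correct weight is a harmonic mean of densities of $\nu$ in tubes.

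Counting heavy hyperplanes by frequency decomposition follows Falconer [F] and the high–low method [GSW]. Related estimates for orthogonal projections and rich hyperplanes appear in [DOV] and [Y]. Lemma 3.3 is a variant of Córdoba's $L^2$ maximal estimate [C]. We prove all the statements of this kind that we need.

## 2. Reduction to hyperplanes

### 2.1. Notation and a sampling lemma

Fix a smooth $\varphi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Put $\psi(\tau)=\varphi(\tau)-\varphi(2\tau)$. In any dimension, $P_{\le k}$ and $P_k$ denote the Fourier multipliers $\varphi(2^{-k}|\xi|)$ and $\psi(2^{-k}|\xi|)$. Whenever an index $j\ge1$ is in use, we write
$$R=2^j,\qquad\delta=2^{-j}.$$

Let $B$ be the unit ball of $\mathbb R^n$, and write $\bar v=(v,1)\in\mathbb R^d$ for $v\in\mathbb R^n$. We parametrise normals of hyperplanes by the cylinder
$$Z=\{z=(\omega,a):\ \omega\in S^{n-1},\ |a|\le1\}\subset\mathbb R^d,\qquad dz=d\omega\,da.$$
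When $n=1$, $d\omega$ is counting measure on $\{\pm1\}$.

In this subsection $(m,\Sigma)$ is either $(d,Z)$ or $(n,S^{n-1})$. For a Schwartz function $f$ on $\mathbb R^m$ and $z\ne0$, let
$$\mathcal Rf(z,b)=\int_{\mathbb R}\hat f(\tau z)e^{2\pi i\tau b}\,d\tau .$$
This is the density of the push-forward of $f$ under $y\mapsto y\cdot z$. The map $(\tau,z)\mapsto\tau z$ on $(\mathbb R\setminus\{0\})\times\Sigma$ is at most two-to-one and has Jacobian $|\tau|^{m-1}$. Hence Plancherel's theorem gives
$$\int_\Sigma\int_{\mathbb R}|\mathcal Rf|^2\,db\,dz\lesssim\int|\hat f(\xi)|^2|\xi|^{1-m}\,d\xi.\tag{2.1}$$
Define
$$\mathcal R_k^*f(z,b)=\sup_{b'\in\mathbb R}\frac{|\mathcal Rf(z,b')|}{1+2^k|b-b'|}.$$

**Lemma 2.1.** Let $k\ge1$, and let $f$ be Schwartz with $\hat f$ supported in $\{2^{k-1}\le|\xi|\le2^{k+1}\}$. If $\Lambda\subset\Sigma\times\mathbb R$ is $2^{-k}$-separated, then
$$\sum_{(z,b)\in\Lambda}\mathcal R_k^*f(z,b)^2\lesssim2^k\,\|(1+|y|)^mf\|_2^2 .$$

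*Proof.* Put $\gamma=2^{-k}$ and
$$H=\sum_{|\beta|+l\le m}\gamma^{2(|\beta|+l)}|\partial_z^\beta\partial_b^l\mathcal Rf|^2.$$
We have $\partial_z^\beta\mathcal Rf=(-\partial_b)^{|\beta|}\mathcal R(y^\beta f)$, and $y^\beta f$ has Fourier support in the same annulus as $f$. So (2.1) gives
$$\int_{\Sigma\times\mathbb R}H\lesssim\gamma^{m-1}\|(1+|y|)^mf\|_2^2.$$
The Sobolev inequality on balls of radius $\gamma$ in the $m$-dimensional manifold $\Sigma\times\mathbb R$, which holds up to the boundary, gives
$$\mathcal R_k^*f(z,b)^2\lesssim\gamma^{-m}\int_{\Sigma\cap B(z,\gamma)}\int_{\mathbb R}\frac{H(z',b')}{(1+|b-b'|/\gamma)^2}\,db'\,dz'.$$
By separation, the sum of the right-hand sides over $\Lambda$ is $\lesssim\gamma^{-m}\int H$. ∎

Fix a strictly positive Schwartz function $\Theta$ on $\mathbb R$ with $\int\Theta=1$ and $\operatorname{spt}\hat\Theta\subset[-\frac12,\frac12]$. A multiple of $|g|^2*|g|^2$ will do, where $0\ne\hat g\in C_c^\infty(-\frac14,\frac14)$. For a finite, compactly supported positive measure $\varrho$ on $\mathbb R^m$, put
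$$h_i[\varrho](z,b)=\int2^i\Theta\big(2^i(b-y\cdot z)\big)\,d\varrho(y),\qquad z\in\Sigma.$$
Positivity of $\Theta$ gives
$$\varrho\{y:|y\cdot z-b|\le2^{1-i}\}\lesssim2^{-i}h_i[\varrho](z,b).\tag{2.2}$$
Since $|z|\le2$, taking Fourier transforms in $b$ shows that $h_i[\varrho](z,\cdot)$ is the convolution of $2^i\Theta(2^i\cdot)$ with $\mathcal RP_{\le i}\varrho(z,\cdot)$. Therefore, for $0\le l\le i$,
$$h_i[\varrho](z,b)\le\|\mathcal RP_{\le l}\varrho(z,\cdot)\|_\infty+C\sum_{l<k\le i}\mathcal R_k^*P_k\varrho(z,b).\tag{2.3}$$

### 2.2. Flat coordinates and Radon inversion

Multiplication by a function in $C_c^\infty$ is bounded for the norm $\|\cdot\|$. By finite partitions of unity, similarities and normalisation, it therefore suffices to prove Theorem B and Corollary C when
$$\operatorname{spt}\nu\subset X:=\bar B(0,\tfrac1{100}),\qquad\operatorname{spt}\mu\subset\bar B(\mathbf e,\tfrac1{100}),\qquad\mathbf e=(0,\dots,0,1).$$
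We assume this until the proof of Corollary C is complete. Write $y=(y',y_d)$, and for $x\in X$ set
$$\Pi_x(y)=\frac{y'-x'}{y_d-x_d}\in\mathbb R^n,\qquad U_x\mu=\Pi_x\Big(\frac{\mu}{y_d-x_d}\Big).$$
The distribution $U_x\mu$ is supported in $\frac12B$. Near $\operatorname{spt}\mu$, the maps $\pi_x$ and $\Pi_x$ differ by the fixed diffeomorphism $v\mapsto\bar v/|\bar v|$. Also
$$\Pi_x\mu=U_x(y_d\mu)-x_dU_x\mu.$$
So it is enough to prove the estimates with $U_x\mu$ in place of $\pi_x\mu$.

Define the Schwartz function $\mu_j$ by $\hat\mu_j(\xi)=\tilde\psi(|\xi|/R)\hat\mu(\xi)$, where $\tilde\psi\in C_c^\infty(\frac1{16},16)$ equals $1$ on $[\frac18,8]$. Then
$$\sum_{j\geq1}2^{j(s-d)}\|\mu_j\|_2^2\lesssim\|\mu\|^2.\tag{2.4}$$
The integrals of $\mu_j$ over hyperplanes through $x$ are recorded by
$$G_{j,x}(z)=\mathcal R\mu_j(z,x\cdot z),\qquad z\in Z.$$
For $G\in L^2(Z)$, define $T_jG$ on $\mathbb R^n$ by
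$$\widehat{T_jG}(\tau\omega)=\psi(\tau/R)\int_{-1}^1e^{2\pi i\tau a}G(\omega,a)\,da,\qquad\tau>0.\tag{2.5}$$
Fourier inversion in polar coordinates gives
$$T_jG(v)=R^n\int_Z\Gamma(R\,\bar v\cdot z)\,G(z)\,dz,\tag{2.6}$$
where $\Gamma(b)=\int_0^\infty\psi(\tau)\tau^{n-1}e^{2\pi i\tau b}\,d\tau$ is a Schwartz function.

**Lemma 2.2.** Uniformly in $x\in X$ and $2\le r\le\infty$,
$$\|P_{\le0}U_x\mu\|_r\lesssim\|\mu\|,\qquad\|P_jU_x\mu-T_jG_{j,x}\|_r\lesssim R^{-1}\|\mu\|.$$

*Proof.* Take $\chi\in C_c^\infty(B(\mathbf e,\frac1{10}))$ equal to $1$ on $B(\mathbf e,\frac1{20})$. Then
$$\widehat{U_x\mu}(\eta)=\langle\mu,\phi_\eta\rangle,\qquad\phi_\eta(y)=\frac{\chi(y)}{y_d-x_d}\,e^{-2\pi i\eta\cdot\Pi_x(y)}.$$
This is $O(\|\mu\|)$ for $|\eta|\le2$, which proves the first bound.

Now let $\eta=\tau\omega$ with $R/2\le\tau\le2R$. On $\operatorname{spt}\chi$, the vector
$$\nabla_y(\eta\cdot\Pi_x(y))=(y_d-x_d)^{-1}(\eta,-\eta\cdot\Pi_x(y))$$
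has length in $[R/4,4R]$, and the higher derivatives of the phase are $O(R)$. Integration by parts gives $|\hat\phi_\eta(\xi)|\lesssim_N(R+|\xi|)^{-N}$ for $|\xi|\notin[R/8,8R]$. Consequently
$$\widehat{U_x\mu}(\eta)=\langle\mu_j,\phi_\eta\rangle+O_N(R^{-N}\|\mu\|).$$

Substitute $y=x+(w-\ell a\omega,\ell)$, where $w\in\omega^\perp\subset\mathbb R^n$. Then $dy=\ell\,dw\,d\ell\,da$ and $\omega\cdot\Pi_x(y)=-a$. With $z=(\omega,a)$, we obtain
$$\begin{aligned}\langle\mu_j,\phi_\eta\rangle&=\int_{-1}^1e^{2\pi i\tau a}\iint(\chi\mu_j)\big(x+(w-\ell a\omega,\ell)\big)\,dw\,d\ell\,da\\&=\int_{-1}^1e^{2\pi i\tau a}\,\mathcal R(\chi\mu_j)(z,x\cdot z)\,da .\end{aligned}$$
Finally, $\mu_j$ is the convolution of $\mu$ with a Schwartz kernel at scale $1/R$. Hence $|\mu_j(y)|\lesssim_NR^{-N}(1+|y|)^{-N}\|\mu\|$ outside $B(\mathbf e,\frac1{20})$, and removing $\chi$ from the last integral costs $O_N(R^{-N}\|\mu\|)$.

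Thus the Fourier transform of $P_jU_x\mu-T_jG_{j,x}$ is $O_N(R^{-N}\|\mu\|)$ and is supported in $\{|\eta|\le2R\}$. The Hausdorff–Young inequality finishes the proof. ∎

### 2.3. Data supported on few hyperplanes

For $\Omega\subset Z$, let $\mathcal C_j(\Omega)$ be the infimum of $\sum_lr_l$ over finite covers of $\Omega$ by closed balls $B(z_l,r_l)$ with $z_l\in Z$ and $r_l\ge2^{-j}$. Always $\mathcal C_j(\Omega)\lesssim1$.

**Lemma 2.3.** Let $G\in L^2(Z)$ vanish outside $\Omega$, and put $\sigma=|2/p-1|$.

(a) If $1<p<2$ and $\varepsilon>0$, then
$$\|T_jG\|_{L^p(B)}^2\lesssim_\varepsilon R^{\varepsilon}\,\mathcal C_j(\Omega)^\sigma\,R^{n-1}\|G\|_2^2.$$

(b) If $2\le p<\infty$, then
$$\|T_jG\|_{L^p(\mathbb R^n)}^2\lesssim R^{n\sigma}\,\mathcal C_j(\Omega)^{(n-1)\sigma}\,R^{n-1}\|G\|_2^2.$$

Here and below, a factor with exponent $0$ is read as $1$.

*Proof.* We may assume $\Omega\ne\emptyset$. Fix an admissible cover with $\sum r_l\le2\mathcal C_j(\Omega)$. By (2.5) and Plancherel's theorem,
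$$\|T_jG\|_2^2\lesssim R^{n-1}\|G\|_2^2.\tag{2.7}$$

(a) The set $V=\bigcup_l\{v\in B:|\bar v\cdot z_l|\le3R^\varepsilon r_l\}$ has measure $\lesssim R^\varepsilon\mathcal C_j(\Omega)$. On $V$, use Hölder's inequality and (2.7). For $v\in B\setminus V$ and $z\in\Omega$ we have $R|\bar v\cdot z|\ge R^\varepsilon$. So (2.6) gives $|T_jG(v)|\lesssim_\varepsilon R^{-1}\|G\|_2$ on $B\setminus V$. This suffices because $\mathcal C_j(\Omega)\ge R^{-1}$.

(b) The projection of $\Omega$ to $S^{n-1}$ has outer measure $\lesssim\mathcal C_j(\Omega)^{n-1}$. This is trivial for $n=1$, and for $n\ge2$ it follows from $\sum r_l^{n-1}\le(\sum r_l)^{n-1}$. Apply Cauchy–Schwarz in (2.6) and integrate first in $a$:
$$\|T_jG\|_\infty^2\lesssim R^{2n-1}\mathcal C_j(\Omega)^{n-1}\|G\|_2^2.$$
Combine this with (2.7), using $\|f\|_p\le\|f\|_2^{1-\sigma}\|f\|_\infty^\sigma$. ∎

## 3. Two families of weights

Call a sequence of Borel functions $W_j:X\times Z\to[1,\infty)$ *admissible* if
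$$\int_{\{x:\ x\cdot z\in I\}}\frac{d\nu(x)}{W_j(x,z)}\lesssim2^{-j}\tag{3.1}$$
uniformly in $j\geq 1$, in $z\in Z$, and in intervals $I$ of length $2^{-j}$.

**Lemma 3.1.** Let $(W_j)$ be admissible, and put
$$A_j(x)=R^{s-1}\int_Z\frac{|G_{j,x}(z)|^2}{W_j(x,z)}\,dz,\qquad\Omega_{j,x,\lambda}=\{z:\lambda\le W_j(x,z)<2\lambda\}.$$
Then
$$\sum_j\int A_j\,d\nu\lesssim\|\mu\|^2,\qquad R^{n-1}\|G_{j,x}1_{\Omega_{j,x,\lambda}}\|_2^2\le2\lambda R^{-\alpha}A_j(x).\tag{3.2}$$

*Proof.* The second inequality follows from the definitions. For the first, fix $z$ and put $g=\mathcal R\mu_j(z,\cdot)$, which has Fourier support in $[-16R,16R]$. Partition $\mathbb R$ into intervals $I$ of length $\delta$. By (3.1),
$$\int\frac{|g(x\cdot z)|^2}{W_j(x,z)}\,d\nu(x)\lesssim\delta\sum_I\sup_I|g|^2\lesssim\|g\|_2^2+\delta^2\|g'\|_2^2\lesssim\|g\|_2^2.$$
Integrating in $z$ and using (2.1) gives $\int A_j\,d\nu\lesssim R^{s-d}\|\mu_j\|_2^2$. Now apply (2.4). ∎

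### 3.1. Slab weights, for $t>n$

**Proposition 3.2.** Let $n<t<d$ and $\kappa=d-t$. There are admissible weights $W_j\lesssim2^{j\kappa}$ and, for each $\lambda\ge1$, a Borel function $M_\lambda:X\to[0,\infty]$ such that $\int M_\lambda\,d\nu\lesssim\lambda^{-1/\kappa}$ and
$$\mathcal C_j\{z:W_j(x,z)\ge\lambda\}\le M_\lambda(x)\qquad\text{for all }j\geq 1,\ x\in X.$$

*Proof.* Write $h_i=h_i[\nu]$ and set
$$W_j(x,z)=1+h_j(z,x\cdot z).$$
If $x\cdot z\in I$, then (2.2) gives $W_j(x,z)\gtrsim2^j\nu\{y:y\cdot z\in I\}$. This proves (3.1).

Every slab of width $r$ has $\nu$-measure $\lesssim r^{t-n}=r^{1-\kappa}$. Hence there is $C_1\ge1$ such that, on $Z\times\mathbb R$,
$$h_i\le C_12^{i\kappa},\qquad|\mathcal RP_{\le i}\nu|\le C_12^{i\kappa}\qquad(i\ge0).\tag{3.3}$$
The Frostman condition also gives
$$\|(1+|y|)^dP_k\nu\|_2^2\le\|P_k\nu\|_\infty\,\|(1+|y|)^{2d}P_k\nu\|_1\lesssim2^{k\kappa}.\tag{3.4}$$

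If $\lambda\le4C_1$, take $M_\lambda$ to be a large constant. Otherwise, let $l\ge0$ be the largest integer with $C_12^{l\kappa}\le\lambda/4$. For $k>l$ and a small constant $c>0$, define
$$Y_k=\{(z,b)\in Z\times[-1,1]:\ \mathcal R_k^*P_k\nu(z,b)\ge c\lambda(k-l)^{-2},\ \ h_{k-1}(z,b)\le\lambda\}.$$
Let $\Lambda_k$ be a maximal $2^{-k}$-separated subset of $Y_k$. By Lemma 2.1 and (3.4),
$$\#\Lambda_k\lesssim\lambda^{-2}(k-l)^42^{k(1+\kappa)}.$$
Put
$$\Lambda_k(x)=\{(z,b)\in\Lambda_k:|x\cdot z-b|\le2^{1-k}\},\qquad M_\lambda(x)=\sum_{k>l}2^{-k}\#\Lambda_k(x).$$
By (2.2) and the condition $h_{k-1}\le\lambda$, each point of $\Lambda_k$ belongs to $\Lambda_k(x)$ only for a set of $x$ of $\nu$-measure $\lesssim\lambda2^{-k}$. Since $\kappa<1$,
$$\int M_\lambda\,d\nu\lesssim\lambda^{-1}\sum_{k>l}(k-l)^42^{-k(1-\kappa)}\lesssim\lambda^{-1}2^{-l(1-\kappa)}\sim\lambda^{-1/\kappa}.$$

Now suppose $W_j(x,z)\ge\lambda$. Let $i\ge0$ be the least index with $h_i(z,x\cdot z)>\lambda/2$. Then $l<i\le j$. By (2.3) and (3.3),
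$$\sum_{l<k\le i}\mathcal R_k^*P_k\nu(z,x\cdot z)\gtrsim\lambda.$$
If $c$ is small enough, the first condition defining $Y_k$ therefore holds at $(z,x\cdot z)$ for some $k\in(l,i]$. The second condition holds by the minimality of $i$.

Thus $(z,x\cdot z)$ is within $2^{-k}$ of some $(z',b')\in\Lambda_k$. Since $|x|\le1$, this point belongs to $\Lambda_k(x)$. So the balls $B(z',2^{-k})$, with $(z',b')\in\Lambda_k(x)$ and $l<k\le j$, cover $\{z:W_j(x,z)\ge\lambda\}$. Their radii sum to at most $M_\lambda(x)$. ∎

### 3.2. Tube weights, for $t<n$

Fix $j$. For $z\in Z$ put
$$L_z=\{v\in2B:|\bar v\cdot z|\le\delta\}.$$
This is a slab in $\mathbb R^n$ of measure $\sim\delta$. It consists of slopes of lines almost parallel to $z^\perp$.

**Lemma 3.3.** If $E\subset2B$ is measurable, then
$$\mathcal C_j\{z\in Z:|E\cap L_z|\ge\tfrac12|L_z|\}\lesssim j^3|E|.$$

*Proof.* We may assume that $|E|$ is smaller than a suitable constant. We use §2.1 with $(m,\Sigma)=(n,S^{n-1})$.

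If $z=(\omega,a)$ is in the set to be covered, then (2.2) gives $h_j[1_E](\omega,-a)\gtrsim1$. Since $|\mathcal RP_{\le0}1_E|\lesssim|E|$, inequality (2.3) yields $k\in[1,j]$ such that
$$\mathcal R_k^*P_k1_E(\omega,-a)\gtrsim1/j.$$
Young's inequality gives $\|(1+|v|)^nP_k1_E\|_2^2\lesssim|E|$. By Lemma 2.1, the points $z$ associated with a given $k$ can therefore be covered by $\lesssim j^22^k|E|$ balls of radius $2^{-k}$. Sum the radii over $k$. ∎

**Proposition 3.4.** Let $t=n-1+\theta$ with $0<\theta<1$, and put $\lambda_j=2^{j(1-\theta)}$. There are admissible weights $W_j\ge\lambda_j$ such that, for every $x\in X$ and $\lambda\ge\lambda_j$,
$$\mathcal C_j\{z:W_j(x,z)\ge\lambda\}\lesssim j^3(\lambda_j/\lambda)^{1/\theta}.$$

*Proof.* Let $Q_v(y)=y'-y_dv$ be the projection along $\bar v$. Define
$$w(x,v)=\delta^{-n}\nu\{y:|Q_v(y-x)|\le\delta\},\qquad\frac1{W_j(x,z)}=\frac1{|L_z|}\int_{L_z}\frac{dv}{\lambda_j+w(x,v)}.$$

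*Admissibility.* Fix $z=(\omega,a)$, an interval $I$ of length $\delta$, and $v\in L_z$. We have
$$x\cdot z=Q_v(x)\cdot\omega+x_d\,(\bar v\cdot z).$$
So $Q_v$ maps $\{x\in X:x\cdot z\in I\}$ into a bounded part of a slab of width $O(\delta)$ in $\mathbb R^n$. Cover this part by $O(\delta^{1-n})$ cubes $J$ of diameter $\delta$.

On $Q_v^{-1}J$ we have $w(x,v)\ge\delta^{-n}\nu(Q_v^{-1}J)$. Therefore
$$\int_{\{x\cdot z\in I\}}\frac{d\nu(x)}{\lambda_j+w(x,v)}\lesssim\delta^{1-n}\delta^n=\delta.$$
Averaging over $v\in L_z$ gives (3.1).

*The content bound.* Fix $x$. We may assume $\lambda\ge16\lambda_j$. For $y\ne x$, the set
$$\{v\in2B:|Q_v(y-x)|\le\delta\}$$
lies in a ball of radius $6\delta/|y-x|$. This is trivial if $|y-x|<2\delta$. Otherwise, if the set is nonempty, then $|y-x|\le\delta+3|y_d-x_d|$. Hence $|y_d-x_d|\ge|y-x|/6$, and the claim follows.

For $r>0$, split $w(x,v)=w_{\rm near}(v)+w_{\rm far}(v)$ according to whether $|y-x|\le r$ or $|y-x|>r$. Fubini's theorem, the preceding observation and the Frostman condition give
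$$\frac1{|L_z|}\int_{L_z}w_{\rm near}\,dv\lesssim\delta^{-1}\int_{|y-x|\le r}\frac{d\nu(y)}{|y-x|^{n-1}}\lesssim\delta^{-1}r^\theta\qquad(z\in Z),\tag{3.5}$$
$$\int_{2B}w_{\rm far}\,dv\lesssim\int_{|y-x|>r}\frac{d\nu(y)}{|y-x|^n}\lesssim r^{\theta-1}.\tag{3.6}$$

Choose $r=(c\lambda\delta)^{1/\theta}$ with $c$ small. By (3.5), $w_{\rm near}\le\lambda/16$ on at least three quarters of every $L_z$. If $W_j(x,z)\ge\lambda$, then Markov's inequality shows that $\lambda_j+w\ge\lambda/4$ on at least three quarters of $L_z$. In that case at least half of $L_z$ lies in
$$E=\{v\in2B:w_{\rm far}(v)\ge\lambda/8\}.$$
By (3.6),
$$|E|\lesssim r^{\theta-1}/\lambda\sim\delta/r\sim(\lambda_j/\lambda)^{1/\theta}.$$
Lemma 3.3 completes the proof. ∎

## 4. The upper bounds

### Proof of Theorem B

Put $\sigma=|2/p-1|$. We may decrease $t$ as long as $t>D(p)$, and in particular we assume $t<d$. In each case we split $G_{j,x}$ over the sets $\Omega_{j,x,\lambda}$, with $\lambda$ in a geometric progression of ratio $2$. We then apply Lemma 2.3 and (3.2) to each piece.

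**Case 1: $1<p<p_0$.** Write $t=n-1+\theta$. The hypotheses say that $\sigma>1-\alpha$ and $\theta>1-\alpha$. Decrease $t$ so that $1-\alpha<\theta<\sigma$. With the weights of Proposition 3.4,
$$\begin{aligned}\|T_jG_{j,x}\|_{L^p(B)}&\lesssim_\varepsilon R^{\varepsilon-\alpha/2}A_j(x)^{1/2}\sum_{i\ge0}(2^i\lambda_j)^{1/2}\,2^{-i\sigma/(2\theta)}\\&\lesssim R^{\varepsilon+(1-\theta-\alpha)/2}A_j(x)^{1/2}.\end{aligned}$$
Here $\alpha+\theta-1=s+t-2n\in(0,1)$. Lemma 2.2 and (3.2) now give
$$\Big(\int\|P_jU_x\mu\|_{L^p(B)}^2\,d\nu(x)\Big)^{1/2}\lesssim_\varepsilon R^{\varepsilon-(s+t-2n)/2}\|\mu\|.\tag{4.1}$$
This is summable in $j$ for small $\varepsilon$. The term $P_{\le0}U_x\mu$ is controlled by Lemma 2.2. Since $U_x\mu$ is supported in $\frac12B$, the theorem follows in this case, even with $q=2$.

**Case 2: $p_0\le p<2$.** Now $t>D(p)\ge n$. With $\kappa=d-t$, the hypothesis $t>D(p)$ reads $\kappa<\alpha+\sigma$. Use the weights of Proposition 3.2, and let $\lambda$ run over $1,2,4,\dots$. Then
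$$\|T_jG_{j,x}\|_{L^p(B)}\lesssim_\varepsilon R^{\varepsilon-\alpha/2}A_j(x)^{1/2}\sum_{\lambda\lesssim R^\kappa}\lambda^{1/2}M_\lambda(x)^{\sigma/2}.$$
Since $1/p=1/2+\sigma/2$, Hölder's inequality bounds the $L^p(\nu)$ norm of the right side by a constant times
$$R^{\varepsilon-\alpha/2}\|\mu\|\sum_{\lambda\lesssim R^\kappa}\lambda^{(1-\sigma/\kappa)/2}\lesssim j\,R^{\varepsilon+(\max\{\kappa-\sigma,0\}-\alpha)/2}\|\mu\|.$$
This is summable in $j$ for small $\varepsilon$, and we conclude as in Case 1.

**Case 3: $2\le p\le p_1$.** The hypotheses now read
$$\kappa<\alpha-\sigma,\qquad\rho:=\alpha-n\sigma\ge0.$$
Use Proposition 3.2 and Lemma 2.3(b). For $\lambda\lesssim R^\kappa$ we have $R^{-\rho}\lesssim\lambda^{-\rho/\kappa}$, so
$$\|T_jG_{j,x}\|_p\lesssim A_j(x)^{1/2}\sum_{\lambda\lesssim R^\kappa}R^{-\rho/2}\lambda^{1/2}M_\lambda(x)^{(n-1)\sigma/2}\lesssim A_j(x)^{1/2}\Phi(x),$$
where
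$$\Phi(x)=\sum_{\lambda=1,2,4,\dots}\lambda^{(\kappa-\rho)/(2\kappa)}M_\lambda(x)^{(n-1)\sigma/2}$$
does not depend on $j$. We have $0\le(n-1)\sigma<1$ and $\rho+(n-1)\sigma=\alpha-\sigma$. By Hölder's inequality,
$$\|\Phi\|_{L^2(\nu)}\lesssim\sum_\lambda\lambda^{(\kappa-\alpha+\sigma)/(2\kappa)}\lesssim1.$$

For $2\le p<\infty$, the Littlewood–Paley inequality gives $\|u\|_p\lesssim\|P_{\le0}u\|_p+(\sum_j\|P_ju\|_p^2)^{1/2}$. Together with Lemma 2.2, this yields
$$\|U_x\mu\|_p\lesssim\|\mu\|+\Phi(x)\Big(\sum_jA_j(x)\Big)^{1/2}.$$
Integrate with respect to $\nu$, and apply Cauchy–Schwarz and (3.2). ∎

### Proof of Corollary C

Put $\theta=t-n+1$. Write $p=p_*q_*$, where
$$1<p_*<\frac2{1+\theta},\qquad1\le q_*<1+\frac{s+t-2n}{2(d-s)}.$$
Then $\theta<2/p_*-1$, so the proof of (4.1) applies with exponent $p_*$ and without decreasing $t$. We apply it with some $s'<s$ close to $s$, noting that $I_{s'}(\mu)<\infty$.

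Tubes of radius $r$ have $\mu$-measure $\lesssim r^{s-1}$. Hence $U_x\mu(B(v,r))\lesssim r^{s-1}$, and so $\|P_jU_x\mu\|_\infty\lesssim R^{d-s}$. It follows that, for every $\varepsilon>0$,
$$\int\|P_jU_x\mu\|_{L^p(B)}^p\,d\nu(x)\lesssim_\varepsilon R^{\,\varepsilon+p_*[(q_*-1)(d-s)-(s+t-2n)/2]}.$$
The bracket is negative, so we can take $p$-th roots and sum in $j$. ∎

### Proof of Theorem A(1)

It suffices to treat $1<p\le p_1$, because $S_1(\mu)\subset S_p(\mu)$. By duality, $x\mapsto\|\pi_x\mu\|_p$ is a supremum of continuous functions on the complement of $\operatorname{spt}\mu$. So $S_p(\mu)$ is a Borel set.

If $\dim S_p(\mu)>t>D(p)$, Frostman's lemma gives a nonzero $t$-Frostman measure with compact support in $S_p(\mu)$. This contradicts Theorem B. ∎

## 5. Sharpness

We use the triangle inequality for $I_s^{1/2}$ and two elementary facts. First,
$$\int_{\mathbb R^n}(|w|+b)^{-s}\,dw\sim b^{-\alpha}\qquad(b>0).\tag{5.1}$$
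Second, if $\mu\ge0$ and $J$ is a compact set not containing $x$, then Hölder's inequality gives
$$\mu(J)\le\|\pi_x\mu\|_{L^p(\pi_xJ)}\,\mathcal H^n(\pi_xJ)^{1/p'}\tag{5.2}$$
whenever $\pi_x\mu\in L^p$.

### 5.1. The range $p<p_0$

Here we use a known example, recorded in [O1, §3.2] and based on a construction of Peltomäki. For $n<s'<d$, there is a Borel set $Y$ of dimension $s'$ such that
$$V=\{x:\mathcal H^n(\pi_x(Y\setminus\{x\}))=0\}$$
has dimension $2n-s'$.

If $s'>s$, then $Y$ carries two nonzero measures $\mu^1,\mu^2$ with finite $s$-energy and disjoint compact supports. We have $V\subset S_1(\mu^1)\cup S_1(\mu^2)$. Letting $s'\searrow s$, we obtain positive measures with $\dim S_p(\mu)$ arbitrarily close to $2n-s$.

### 5.2. The endpoint $p=p_0$

For $k\ge1$, let $\varrho_k$ be normalised Lebesgue measure on $J_k=[0,1]^n\times[2^{-k},2^{1-k}]$. Put
$$\mu=\sum_k2^{-k\alpha/2}k^{-1/p_0}\varrho_k.$$
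By (5.1), the mutual $s$-energy of $\varrho_k$ and $\varrho_l$ is $\lesssim2^{k\alpha}$ for $k\le l$. Since $p_0<2$,
$$I_s(\mu)\lesssim\sum_{k\le l}2^{-(l-k)\alpha/2}k^{-2/p_0}<\infty.$$

Let $x\in[-3,-2]^n\times\{0\}$. The sets $\pi_xJ_k$ lie in the bands $\{e\in S^n:e_d\sim2^{-k}\}$, which have measure $\lesssim2^{-k}$ and bounded overlap. Note that $1/p_0'=\alpha/2$. If $\pi_x\mu$ were in $L^{p_0}$, then (5.2) would give
$$\|\pi_x\mu\|_{p_0}^{p_0}\gtrsim\sum_k1/k=\infty.$$
Thus $\dim S_{p_0}(\mu)\ge n=D(p_0)$.

### 5.3. Positive measures for $p_0<p\le p_1$

Fix $0<u<1$, and let $F\subset[0,1]$ be the central Cantor set of dimension $u$. Its $k$-th stage consists of $2^k=r^{-u}$ intervals $[a,a+r]$, $a\in F_k$, where $r=r_k=2^{-k/u}$. These intervals are separated by gaps of length at least $c_ur$, for some $c_u\in(0,1]$. The set
$$X_u=[-3,-2]^n\times F$$
has dimension $n+u$.

At stage $k$, put
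$$u^*=\max\{u,\alpha\},\qquad\rho=r^{(u^*-\alpha)/s},\qquad\eta=r^{(u+u^*)/2}.$$
Choose independent, uniformly distributed points $w_a\in[0,1]^n$, $a\in F_k$, and form the plates
$$J_a=(w_a+[0,\rho]^n)\times[a,a+r\rho].$$
Let $\varrho_k$ be the measure that spreads mass $\eta$ uniformly over each $J_a$. Its total mass is at most $1$.

By (5.1), normalised Lebesgue measure on $J_a$ has energy $\lesssim\rho^{-n}(r\rho)^{-\alpha}=r^{-u^*}$. For $a\ne a'$, the vertical distance between $J_a$ and $J_{a'}$ is $\gtrsim|a-a'|$. So by (5.1), the expected mutual energy of their normalised measures is $\lesssim|a-a'|^{-\alpha}$. Also
$$\sum_{a'\ne a}|a-a'|^{-\alpha}\lesssim\sum_{0\le i<k}2^{k-i}r_i^{-\alpha}\lesssim k\,r^{-u^*}.$$
We can therefore choose the $w_a$ so that $I_s(\varrho_k)\lesssim k\,\eta^2r^{-u-u^*}=k$. Then $\mu=\sum_kk^{-2}\varrho_k$ has finite $s$-energy and is supported in $[0,2]^d$.

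Let $x\in X_u$, and at stage $k$ choose $a$ with $x_d\in[a,a+r]$. As $y$ ranges over $J_a$, the ratio $(y_i-x_i)/(y_1-x_1)$ varies by $O(\rho)$ for $2\le i\le n$, and by $O(r\rho)$ for $i=d$. Hence $\mathcal H^n(\pi_xJ_a)\lesssim r\rho^n$.

If $\pi_x\mu\in L^p$, then (5.2) gives $k^{-2}\eta\lesssim(r\rho^n)^{1/p'}$ for all $k$. Consequently $X_u\subset S_p(\mu)$ in each of the following two cases:
$$u\le\alpha\quad\text{and}\quad u<2-\alpha-\frac2p=D(p)-n;$$
$$u\ge\alpha\quad\text{and}\quad u<u_p:=\frac{s-n\alpha}{sp'-n}.$$

If $p\le1/(d-s)$, then $0<D(p)-n\le\alpha$. The first case then gives dimensions arbitrarily close to $D(p)$.

If $1/(d-s)<p\le p_1$, then $\alpha<u_p\le1$. The second case gives dimensions arbitrarily close to $n+u_p$, which is the lower bound stated in the introduction. Since $p_1'=2n/s$,
$$u_{p_1}=1-\alpha+\alpha/n=D(p_1)-n.$$
So we also obtain dimensions arbitrarily close to $D(p)$ when $p=p_1$.

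### 5.4. The range $p>p_1$

Let $\varrho_k$ be normalised Lebesgue measure on $\bar B(0,2^{-k})$, so that $I_s(\varrho_k)\sim2^{ks}$. Then $\mu=\sum_kk^{-2}2^{-ks/2}\varrho_k$ has finite energy.

If $x\notin\operatorname{spt}\mu$ and $\pi_x\mu\in L^p$, then (5.2) gives $k^{-2}2^{-ks/2}\lesssim2^{-kn/p'}$ for all $k$. This forces $p\le p_1$. So for $p>p_1$ we have $S_p(\mu)=\mathbb R^d\setminus\operatorname{spt}\mu$.

### 5.5. Distributions for $p_0<p\le p_1$

Fix $0<u<D(p)-n$, and choose $\beta$ with $(u+\alpha)/2<\beta<1/p'$. Keep the notation $F_k$, $r=r_k$, $X_u$ and $c=c_u$ of §5.3. Take $\zeta\in C_c^\infty(-\frac c2,1+\frac c2)$ with $\int\zeta=0$ and $\zeta=1$ on $[-\frac c4,1+\frac c4]$. Define
$$g_k(b)=r^{\beta-1}\sum_{a\in F_k}\zeta\Big(\frac{b-a}r\Big),\qquad f_k(y)=1_{[0,1]^n}(y')\,g_k(y_d).$$
The summands have disjoint supports, so $\|g_k\|_2\lesssim r^{\beta-(1+u)/2}$. Their compactly supported primitives also have disjoint supports, so $\|g_k\|_{H^{-1}}\lesssim r^{1+\beta-(1+u)/2}$. By interpolation,
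$$\|f_k\|\lesssim\|g_k\|_{H^{(\alpha-1)/2}}\lesssim r^{\beta-(u+\alpha)/2},$$
which is summable in $k$.

Let $\vartheta\ge0$ be a smooth function on $\mathbb R$ that equals $1$ near $0$. Put $\Psi_k(e)=\vartheta(e_d/r_k)$ on $S^n$, so that $\|\Psi_k\|_{p'}\lesssim r_k^{1/p'}$. Take the support of $\vartheta$ so small that, for $x\in X_u$ and $y\in[-1,2]^d$,
$$\Psi_k(\pi_xy)\ne0\quad\Longrightarrow\quad|y_d-x_d|\le cr_k/4.$$
For such $y$ we have $g_k(y_d)=r_k^{\beta-1}$. Thus, uniformly in $x\in X_u$,
$$\langle\pi_xf_k,\Psi_k\rangle\gtrsim r_k^\beta,\qquad|\langle\pi_xf_l,\Psi_k\rangle|\le\begin{cases}C_l\,r_k,&l<k,\\ C_k\|f_l\|,&l>k.\end{cases}$$

Let $\mu=\sum_if_{k_i}\in\mathcal E_s$. Since $\beta<1$ and $\|f_l\|\to0$, we can choose $k_i$ increasing so rapidly that
$$\langle\pi_x\mu,\Psi_{k_i}\rangle\gtrsim r_{k_i}^\beta\qquad\text{for all }i\text{ and all }x\in X_u.$$
Since $\beta<1/p'$, this shows that $X_u\subset S_p(\mu)$.

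### 5.6. Attaining the bound

In §§5.1, 5.3 and 5.5 we obtained sequences $\mu^i$ and bounded sets $V_i\subset S_p(\mu^i)$ with $\dim V_i\to D(p)$. By translating and dilating, place $\operatorname{spt}\mu^i\cup V_i$ inside $B(2^{-i}\mathbf e,2^{-i}/10)$.

Put $\mu=\sum_ic_i\mu^i$, with $c_i>0$ so small that the series converges in $\|\cdot\|$, and also in total mass when the $\mu^i$ are positive. Each $V_i$ is disjoint from $\operatorname{spt}\mu$.

For positive measures, $\pi_x\mu\ge c_i\pi_x\mu^i$ gives $V_i\subset S_p(\mu)$. For the distributions of §5.5, take $V_i$ to be the copy of $X_u$. The balls lie in separated horizontal slabs, so for $x\in V_i$ and large $k$, the test function $\Psi_k\circ\pi_x$ vanishes near the support of $\mu-c_i\mu^i$. Again $V_i\subset S_p(\mu)$.

In both cases $\dim S_p(\mu)\ge D(p)$. Together with §§5.2 and 5.4, this proves parts 2 and 3 of Theorem A. ∎
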